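# Limits on unparticles from untagged photon-photon fusion at the LHC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Photon-photon fusion at the LHC can be probed without detecting the scattered protons. We show that the absence of diphoton events above 2.36 TeV in 139 fb$^{-1}$ of ATLAS data constrains $\gamma\gamma\to\gamma\gamma$ more strongly than the proton-tagged searches. For a scalar unparticle with unit photon coupling and $1.01\le d_U\le1.9$, we obtain 95% confidence level lower limits on $\Lambda_U$ of 1.9–3.4 TeV. These exceed the LEP limits for $d_U\ge1.3$, by up to a factor of eight. We also derive limits that are independent of contact terms and of a mass gap, and that extend to conformal tensor unparticles. For the four-photon contact couplings we find $|\zeta_1|<2.6\times10^{-3}$ TeV$^{-4}$ and $|\zeta_2|<5.5\times10^{-3}$ TeV$^{-4}$, about 28 times below the CMS-TOTEM limits.

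## I. Introduction

The protons of the Large Hadron Collider (LHC) carry photons with energies of several TeV. Şahin and İnan [1] proposed to probe unparticles with these photons in the exclusive reactions $pp\to p\ell^-\ell^+p$ and $pp\to p\gamma\gamma p$. They gave projected sensitivities for forward detectors that accept fractional momentum losses up to $\xi=0.5$.

The exclusive diphoton search has since been performed by CMS and TOTEM, with an acceptance of $0.035<\xi<0.15$–$0.18$ [2]. For the interaction [3]

$$\mathcal L_{4\gamma}=\zeta_1(F_{\mu\nu}F^{\mu\nu})^2+\zeta_2F_{\mu\nu}F^{\nu\rho}F_{\rho\lambda}F^{\lambda\mu}\tag{1}$$

they find $|\zeta_1|<0.073$ TeV$^{-4}$ and $|\zeta_2|<0.15$ TeV$^{-4}$. These are the strongest existing limits according to the recent study [4].

Proton tagging removes backgrounds. It also removes the hardest photons and all photons emitted inelastically. For an amplitude that grows with energy this is a poor trade, because the inclusive diphoton spectrum is empty above 2.36 TeV [5]. In this work we turn that observation into limits.

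Inclusive diphoton data have been used before for resonances produced by photon fusion [6] and for gluon-photon contact terms [7]. The data of Ref. [5] were recently applied to $q\bar q\to a\gamma$ [8]. We know of no earlier use of them for non-resonant light-by-light scattering.

Unparticles [9] are excitations of a scale invariant hidden sector. We use the operators and normalization of Refs. [1,10],

$$\frac{\kappa}{\Lambda_U^{d}}F_{\mu\nu}F^{\mu\nu}\mathcal O_U,\qquad
\frac{\lambda_2'}{\Lambda_U^{d}}F_{\mu\alpha}F_\nu{}^{\alpha}\mathcal O_U^{\mu\nu},\qquad
\frac{\lambda_S}{\Lambda_U^{d-1}}\bar\ell\ell\,\mathcal O_U ,\tag{2}$$

where $d\equiv d_U$. As in Ref. [1], couplings are quoted for $\Lambda_U=3$ TeV. The scalar part of the propagator is

$$D(P^2)=-\frac{A_d}{2\sin d\pi}(-P^2-i0)^{d-2},\qquad
A_d=\frac{2\pi(16\pi^2)^{1-d}}{\Gamma(d)\Gamma(d-1)},\tag{3}$$

and we write $Z=A_d/(2|\sin d\pi|)$. For $s>0$,

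$$\mathrm{Im}\,D(s)=\tfrac12A_d\,s^{d-2}.\tag{4}$$

Unitarity requires $d\ge1$ for a scalar and $d\ge4$ for a conformal tensor [11]. Reference [1] considers scale invariant tensors just above $d=3$.

The real part of Eq. (3) is model dependent. It is changed by contact terms [11] and by a mass gap [12]. We therefore give two sets of limits. The first uses Eq. (3), as in Ref. [1]. The second uses only Eq. (4), and only at the energies probed.

All numbers below follow from closed formulas and short quadratures. No event or detector simulation is used.

## II. Equivalent photon approximation and photon-photon fusion

Let $g(\xi)=\xi f_\gamma(\xi)$, where $f_\gamma$ is the photon distribution of the proton. It is the sum of an elastic and an inelastic part, both positive. No survival probability enters, since an event is kept whether or not the protons rescatter.

The elastic spectrum is [13]

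$$g_{el}=\frac\alpha\pi\int_{Q^2_{min}}^\infty\frac{dQ^2}{Q^2}\left[(1-\xi)\Big(1-\frac{Q^2_{min}}{Q^2}\Big)F_E+\frac{\xi^2}{2}F_M\right],\tag{5}$$

with $Q^2_{min}=m_p^2w$ and $w=\xi^2/(1-\xi)$. We use the same form factors as Ref. [1]:

$$F_M=7.78\,G_E^2,\qquad F_E=\frac{4m_p^2+7.78\,Q^2}{4m_p^2+Q^2}\,G_E^2,\qquad G_E^2=\Big(1+\frac{Q^2}{0.71\ \mathrm{GeV}^2}\Big)^{-4}.$$

Integration by partial fractions gives

$$g_{el}=\frac\alpha\pi(1-\xi)\Big[(1+7.155\,w)J-r^3+6.78\Big(1+\frac w4\Big)K\Big].\tag{6}$$

Here $r=(1+1.24\,w)^{-1}$, $h=3.96\,r$, and

$$J=-\ln(1-r)-r-\frac{r^2}2-\frac{r^3}3,\qquad
K=\frac{h-h^2/2+h^3/3-\ln(1+h)}{3.96^4}.$$

The inelastic spectrum is fixed by the proton structure functions [14]. At leading logarithmic accuracy,

$$g_{in}=\frac{\alpha}{2\pi}\int_{Q_0^2}^{\mu^2}\frac{dQ^2}{Q^2}\int_\xi^1\frac{dx}{x}\Big[1+\Big(1-\frac\xi x\Big)^2\Big]F_2(x,Q^2).\tag{7}$$

We take $Q_0=1.5$ GeV and $\mu=1$ TeV, a typical transverse momentum of the final photons. The range of $\ln Q^2$ then has length 13.0 and is centered on $Q^2=1500$ GeV$^2$.

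We evaluate $F_2$ at this central point. This underestimates the integral wherever $F_2$ is convex in $\ln Q^2$, as it is at large $x$. At this scale we use

$$F_2=0.9\,(0.75-x)^2\,\theta(0.75-x).\tag{8}$$

At $x=0.25$, 0.4 and 0.65, Eq. (8) gives 0.225, 0.110 and 0.009. The corresponding HERA values are roughly 0.25, 0.12 and 0.015 [15]. Equation (7) becomes

$$g_{in}=0.01359\Big[\Big(\frac98+3\xi+\xi^2\Big)\ln\frac{3}{4\xi}-\frac{81}{32}+\frac{3\xi}2+\frac{5\xi^2}2\Big].\tag{9}$$

We keep $\alpha=1/137$ throughout. Its running would raise the flux.

**Table I.** Photon spectra from Eqs. (6) and (9), in units of $10^{-3}$.

| $\xi$ | 0.05 | 0.1 | 0.15 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|---|---|
| $g_{el}$ | 7.51 | 4.49 | 2.97 | 2.07 | 1.06 | 0.532 | 0.233 |
| $g_{in}$ | 13.7 | 7.27 | 4.36 | 2.74 | 1.11 | 0.419 | 0.129 |
| $e^{8.5\xi}g_{el}$ | 11.5 | 10.5 | 10.6 | 11.3 | 13.6 | 15.9 | 16.3 |
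| $e^{8.5\xi}(g_{el}+g_{in})$ | 32.5 | 27.5 | 26.3 | 26.3 | 27.8 | 28.5 | 25.3 |

The last two rows of Table I vary slowly. We therefore replace the spectrum by the lower envelope

$$g(\xi)=a\,e^{-8.5\xi}\,\theta(0.5-\xi),\qquad a=0.025.\tag{10}$$

The elastic part alone lies above the same function with $a=0.010$. We also give results for that value, which does not rely on Eqs. (7)–(9).

Let $W=\sqrt s$ be the mass of the photon pair and $y$ its rapidity. With $W$ in TeV, $\xi_{1,2}=(W/13)e^{\pm y}$ and $d\ln\xi_1\,d\ln\xi_2=2\,d\ln W\,dy$. The effective luminosity is

$$\frac{dL^{\gamma\gamma}}{dW}=\frac{4a^2}{W}\int_0^{\ln(6.5/W)}dy\,\exp\Big(-\frac{17W}{13}\cosh y\Big).\tag{11}$$

Simpson's rule with four intervals in $y$ gives Table II.

**Table II.** Effective luminosity for $a=0.025$.

| $W$ (TeV) | 2.4 | 2.7 | 3.0 | 3.6 | 4.2 | 4.8 |
|---|---|---|---|---|---|---|
| $dL^{\gamma\gamma}/dW$ ($10^{-6}$ TeV$^{-1}$) | 29.07 | 16.13 | 9.05 | 2.89 | 0.909 | 0.270 |

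We count only events with $2.4<W<4.8$ TeV. Every rate below is proportional to a moment of the luminosity. Simpson's rule with a step of 0.6 TeV gives

$$\begin{aligned}L_n&\equiv\int_{2.4}^{4.8}dW\,\frac{dL^{\gamma\gamma}}{dW}\Big(\frac{W}{3}\Big)^n\\
&=10^{-6}\big[5.81(0.8)^n+7.24+1.155(1.2)^n+0.727(1.4)^n+0.054(1.6)^n\big].\end{aligned}\tag{12}$$

## III. Cross sections and numerical analysis

### A. Two photon production

The ATLAS search [5] uses 139 fb$^{-1}$ at 13 TeV. It selects two isolated photons with $|\eta|<2.37$, and with $E_T/W>0.3$ for the leading photon and $0.25$ for the other. There is no veto on jets or proton remnants. The heaviest selected event has $W=2.36$ TeV.

For a balanced pair the $E_T$ cut means $|z|<0.8$, where $z=\cos\theta$ in the pair rest frame. In our window $|y|<1.00$, so $|\eta|<1.00+\mathrm{artanh}\,0.8=2.10$. The pseudorapidity cut is then automatically satisfied.

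We infer the detection efficiency $\epsilon$ from the published limits. The fiducial limit at 2.8 TeV is 0.03 fb, and with no event observed it corresponds to at least three events. Allowing for rounding,

$$\epsilon\ge\frac{3}{139\times0.035}=0.62 .$$

The limit of 0.04 fb on the total cross section of a 5 TeV graviton shows that there is no large loss at higher masses. ATLAS finds a dependence on the production mode of about 3% at high mass, with vector boson fusion among the modes tested. We assume that this efficiency also applies to photon fusion and set $\epsilon=0.6$.

As a test statistic we use the largest observed mass, in the spirit of Ref. [16]. For given couplings, define $m_*$ so that three signal events are expected above it. The probability that all observed events lie below $m_*$ is at most $e^{-3}<0.05$, for any non-negative background. Couplings that predict more than three events above 2.36 TeV are thus excluded at 95% confidence level (C.L.), even though the threshold is taken from the data. Our threshold of 2.4 TeV leaves room for the energy scale uncertainty.

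Write the polarization summed amplitude squared as $\sum|M|^2=(s/\Lambda_U^2)^{2d}B(z)$, with $B$ even in $z$. Averaging over the initial polarizations and including the factor 1/2 for identical photons,

$$\hat\sigma=\frac{1}{128\pi\Lambda_U^2}\Big(\frac{s}{\Lambda_U^2}\Big)^{2d-1}\int_0^{0.8}B\,dz .\tag{13}$$

With $\Lambda_U^{-2}=4.326\times10^4$ fb and an exposure of $0.6\times139=83.4$ fb$^{-1}$, the exclusion condition becomes

$$N=8.97\times10^3\,L_{4d-2}\int_0^{0.8}B\,dz<3.\tag{14}$$

Define $D_S=\kappa^2D/\Lambda_U^{2d}$ and $D_T=\lambda_2'^2D/\Lambda_U^{2d}$. The helicity amplitudes for exchange in the three channels are [17]

$$\begin{aligned}
M_{++++}&=s^2\,[4D_S(s)+D_T(t)+D_T(u)],\\
M_{+-+-}&=u^2\,[4D_S(u)+D_T(s)+D_T(t)],\\
M_{+--+}&=t^2\,[4D_S(t)+D_T(s)+D_T(u)],\\
M_{++--}&=4\,[s^2D_S(s)+t^2D_S(t)+u^2D_S(u)].
\end{aligned}\tag{15}$$

Each has an equal parity partner, and the remaining amplitudes vanish. The photon stress tensor is conserved and traceless on shell, so the longitudinal terms of the tensor propagator drop out. Equation (15) therefore holds for conformal tensors as well, when they are normalized by Eq. (4).

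**Scalar exchange.** Set $p=-t/s=(1-z)/2$ and $q=-u/s=(1+z)/2$. Equations (3) and (15) give

$$B=64\kappa^4Z^2\big[1+p^{2d}+q^{2d}+(pq)^d+\cos(d\pi)(p^d+q^d)\big],\tag{16}$$

in agreement with Ref. [1]. With $P_n=2(0.9^{n+1}-0.1^{n+1})/(n+1)$, the integral of the bracket is

$$I_0=0.8+P_{2d}+\cos(d\pi)P_d+4^{-d}\int_0^{0.8}(1-z^2)^d\,dz .\tag{17}$$

Equation (14) then yields

$$\kappa^4<\frac{5.22\times10^{-6}}{Z^2\,I_0\,L_{4d-2}}.\tag{18}$$

The inputs and the resulting limits are listed in Table III.

**Table III.** 95% C.L. limits on the scalar coupling. The bound $\kappa_{max}$ follows from Eq. (18), and $\kappa_{abs}$ from Eq. (22) below. The last two columns are lower limits on $\Lambda_U$ in TeV for $\kappa=1$, from Eq. (18) and from LEP single photon data [18].

| $d$ | $Z$ | $I_0$ | $10^6L_{4d-2}$ | $\kappa_{max}$ | $\kappa_{abs}$ | $\Lambda_U$, this work | $\Lambda_U$, LEP |
|---|---|---|---|---|---|---|---|
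| 1.01 | 0.962 | 0.641 | 14.2 | 0.89 | 4.7 | 3.4 | 23 |
| 1.1 | 0.677 | 0.661 | 14.2 | 1.05 | 1.8 | 2.9 | 8.0 |
| 1.2 | 0.461 | 0.747 | 14.3 | 1.23 | 1.6 | 2.5 | 3.6 |
| 1.3 | 0.317 | 0.879 | 14.5 | 1.42 | 1.6 | 2.3 | 2.0 |
| 1.4 | 0.222 | 1.037 | 14.8 | 1.62 | 1.8 | 2.1 | 1.2 |
| 1.5 | 0.159 | 1.199 | 15.2 | 1.83 | 2.0 | 2.0 | 0.79 |
| 1.6 | 0.119 | 1.347 | 15.6 | 2.05 | 2.4 | 1.9 | 0.57 |
| 1.7 | 0.0952 | 1.465 | 16.2 | 2.22 | 2.9 | 1.9 | 0.41 |
| 1.8 | 0.0859 | 1.542 | 16.9 | 2.29 | 3.5 | 1.9 | 0.30 |
| 1.9 | 0.104 | 1.572 | 17.6 | 2.04 | 4.4 | 2.1 | 0.24 |

**Tensor exchange.** In this case

$$B=2\lambda_2'^4Z^2\Big[(p^{d-2}+q^{d-2})^2+q^4\big|e^{-i\pi d}+p^{d-2}\big|^2+p^4\big|e^{-i\pi d}+q^{d-2}\big|^2\Big].\tag{19}$$

At $d=3$ the bracket is $1+p^6+q^6$, with integral $0.8+P_6=0.937$. The integral changes by less than 1% up to $d=3.01$. We have $L_{10}=42\times10^{-6}$, and $Z=0.0199$ and $0.00188$ for the two dimensions used in Ref. [1]. Hence

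$$|\lambda_2'|<10.2\quad(d=3.001),\qquad|\lambda_2'|<33\quad(d=3.01).\tag{20}$$

These limits owe their strength to the pole of $1/\sin d\pi$. The residue of that pole is a polynomial, which a contact term can cancel [11]. The next bound is free of this ambiguity.

**Limits from the absorptive part.** Suppose only that the spectral density is given by Eq. (4) for $2.4<W<4.8$ TeV. Outside this window it may have a gap, resonances or a cutoff. We also allow arbitrary CP-conserving contact operators.

In the physical region $t,u<0$, so the spectral representation makes $D(t)$ and $D(u)$ real. Contact operators add real polynomials to the amplitudes. The imaginary parts of Eq. (15) are therefore

$$\begin{gathered}\mathrm{Im}M_{++++}=\mathrm{Im}M_{++--}=4s^2\,\mathrm{Im}D_S(s),\\
\mathrm{Im}M_{+-+-}=u^2\,\mathrm{Im}D_T(s),\qquad\mathrm{Im}M_{+--+}=t^2\,\mathrm{Im}D_T(s).\end{gathered}$$

Scalar and tensor terms appear in different amplitudes, so they cannot cancel. We now use $|M|^2\ge(\mathrm{Im}M)^2$, as in the unitarity bound on $K_L\to\mu^+\mu^-$. For a scalar of dimension $d$ and a tensor of dimension $d'$,

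$$\sum|M|^2\ \ge\ 16\,\kappa^4A_d^2\Big(\frac{s}{\Lambda_U^2}\Big)^{2d}+\frac{p^4+q^4}{2}\,\lambda_2'^4A_{d'}^2\Big(\frac{s}{\Lambda_U^2}\Big)^{2d'}.\tag{21}$$

The angular integrals are $16\times0.8=12.8$ and $P_4/2=0.118$. Equation (14) gives

$$\frac{(\kappa^2A_d)^2\,L_{4d-2}}{2.61\times10^{-5}}+\frac{(\lambda_2'^2A_{d'})^2\,L_{4d'-2}}{2.83\times10^{-3}}<1 .\tag{22}$$

This bound has no singularity at integer dimensions above one. Further scalar or tensor operators can only strengthen it, because their spectral densities are positive.

For $1.2\le d\le1.7$, Table III shows that Eq. (22) costs at most 30% in $\kappa$. It also reaches cases where Eq. (3) is singular:

| Operator | $10^6L_{4d-2}$ | Limit | Coupling |
|---|---|---|---|
| scalar, $d=2$ | 18.6 | $\kappa^2A_2<1.19$ | $\kappa<5.5$ |
| tensor, $d=3$ | 42.0 | $\lambda_2'^2A_3<8.2$ | $\lambda_2'<2.6\times10^2$ |
| conformal tensor, $d=4$ | 142 | $\lambda_2'^2A_4<4.5$ | $\lambda_2'<5.8\times10^3$ |

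The large values of $\lambda_2'$ reflect the normalization of the operator, for example $A_4=1.3\times10^{-7}$. The size of the amplitude is set by $\lambda_2'^2A_d$.

**Contact interactions.** For Eq. (1) one has [3]

$$\sum|M|^2=16R\,(s^2-tu)^2,\qquad R=48\zeta_1^2+40\zeta_1\zeta_2+11\zeta_2^2 .$$

As a check on the normalization, insert the Euler-Heisenberg values $(\zeta_1,\zeta_2)=(-\tfrac1{36},\tfrac7{90})\,\alpha^2/m_e^4$ and extend Eq. (13) to all angles. This reproduces the known low energy cross section $973\alpha^4\omega^6/(10125\pi m_e^8)$, where $s=4\omega^2$.

In Eq. (14) we set $d=2$ and $B=R\Lambda_U^8(3+z^2)^2$. Using $\int_0^{0.8}(3+z^2)^2dz=8.29$ and $L_6=18.6\times10^{-6}$, we find $N=9.1\times10^3\,R$, with $R$ in TeV$^{-8}$. Therefore

$$48\zeta_1^2+40\zeta_1\zeta_2+11\zeta_2^2<3.3\times10^{-4}\ \mathrm{TeV}^{-8}.\tag{23}$$

Taking one coupling at a time,

$$|\zeta_1|<2.6\times10^{-3}\ \mathrm{TeV}^{-4},\qquad|\zeta_2|<5.5\times10^{-3}\ \mathrm{TeV}^{-4}.\tag{24}$$

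**Accuracy and range of validity.** The one-loop standard model amplitude is of order $16\pi\alpha^2(s/|t|)\ln(s/M_W^2)$ [19]. This is at most about 0.2 in our acceptance and smaller at central angles. At the limits, the leading signal amplitude at 3 TeV is 1.7–3. We have neglected the interference, which is of order 10% in the rate. Couplings to quarks or gluons would add further production channels, so they need not vanish.

The $J=0$ partial waves are the angular averages of $(M_{++++}\pm M_{++--})/32\pi$. At the limits (18), (20) and (23), and at $W=4.8$ TeV, their moduli are at most 0.28, 0.34 and 0.30, respectively. The absorptive partial waves for the quoted cases of Eq. (22) are below 0.4. Partial wave unitarity is thus respected in the whole window, and the amplitudes are several times smaller near 3 TeV.

Our limits assume that Eq. (1) or (2) describes the interaction up to 4.8 TeV. If it does so only up to 3 TeV, the first three entries of Table II give

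$$L_n=10^{-6}\big[2.91(0.8)^n+6.45(0.9)^n+0.905\big].$$

Table IV shows the effect of this change and of dropping the inelastic flux. A general change of efficiency or flux is easily included, since the limits on $\kappa$ and $\lambda_2'$ scale as $(\epsilon a^2)^{-1/4}$ and those on $\zeta_i$ as $(\epsilon a^2)^{-1/2}$.

**Table IV.** Factors by which the limits (18), (20) and (24) weaken.

| Assumption | $\kappa$ | $\lambda_2'$ | $\zeta_{1,2}$ |
|---|---|---|---|
| elastic photons only | 1.58 | 1.58 | 2.5 |
| $W<3$ TeV only | 1.15–1.35 | 1.9 | 1.9 |
| both | 1.8–2.1 | 2.9 | 4.8 |

### B. Two lepton production

The scalar contribution to $\gamma\gamma\to\ell^-\ell^+$ measures the product $\kappa\lambda_S$. Since $\kappa$ is now bounded separately, we can combine Eq. (18) with a bound on $\lambda_S$ alone. Such bounds follow from $e^+e^-\to\mu^+\mu^-$ [20]. We take a common $\lambda_S$ for electrons and muons, as in Ref. [1], and assume Eq. (3) down to LEP energies.

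For massless leptons, scalar exchange does not interfere with photon or $Z$ boson exchange. Its spin averaged amplitude squared is $\lambda_S^4s^2|D(s)|^2/\Lambda_U^{4d-4}$, so

$$\Delta\sigma=\frac{\lambda_S^4Z^2}{16\pi s}\Big(\frac{s}{\Lambda_U^2}\Big)^{2d-2}.\tag{25}$$

At 207 GeV the combined LEP cross section is $2.62\pm0.08$ pb, against a prediction of 2.63 pb [21]. This gives $\Delta\sigma<0.18$ pb at 97.5% C.L. Since $1/(16\pi s)=181$ pb,

$$\lambda_S^2<\frac{0.0316}{Z\,(0.00476)^{d-1}}.\tag{26}$$

At 97.5% C.L. the event limit in Eq. (14) is 3.69, which raises $\kappa_{max}$ by a factor 1.053. The two bounds then hold together with at least 95% confidence. Their product is given in Table V.

**Table V.** 95% C.L. upper limits on $|\kappa\lambda_S|$. The last row is the best projection in Table I of Ref. [1], for 200 fb$^{-1}$ and $0.0015<\xi<0.5$.

| $d$ | 1.01 | 1.1 | 1.2 | 1.3 | 1.4 | 1.5 | 1.6 | 1.7 | 1.8 | 1.9 |
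|---|---|---|---|---|---|---|---|---|---|---|
| this work | 0.17 | 0.31 | 0.58 | 1.05 | 1.9 | 3.3 | 5.5 | 8.7 | 12.4 | 13.2 |
| Ref. [1] | 0.7 | 1.2 | 2.0 | 3.2 | 5.2 | 7.8 | 11.3 | 15.2 | 17.3 | 14.8 |

The gain is a factor of four near $d=1$ and becomes marginal at $d=1.9$. We do not improve the projection of Ref. [1] for the product of the tensor couplings to leptons and photons.

## IV. Conclusions

Existing inclusive data give stronger limits on TeV-scale light-by-light scattering than the proton-tagged measurements. Equation (24) improves on CMS-TOTEM [2] by a factor of about 28. With elastic photons alone the factor is 11, and it is still almost 6 if we also stop at $W=3$ TeV. Equation (24) is within a factor of two of the projection for tagged protons with 6 ab$^{-1}$ at the high-luminosity LHC [4].

In the electroweak basis, $\zeta_{1,2}=\cos^4\theta_W\,f_{T8,T9}/\Lambda^4$. Our result becomes $|f_{T8}|/\Lambda^4<4.3\times10^{-3}$ TeV$^{-4}$ and $|f_{T9}|/\Lambda^4<9.1\times10^{-3}$ TeV$^{-4}$. The limits from $Z\gamma jj$ production are 0.06 and 0.13 TeV$^{-4}$ [22]. The recent $\gamma\gamma jj$ measurement [23] also constrains dimension-8 operators, and we have not made a numerical comparison with it.

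Reference [1] displays its diphoton projections only in plots, so we compare through its text and tables. At $d=1.1$ it places the diphoton reach below $\Lambda_U=2.6$ TeV, whereas we exclude $\Lambda_U<2.9$ TeV.

A second comparison uses its dilepton cross section, which is $Z^2\kappa^2\lambda_S^2(s/\Lambda_U^2)^{2d-2}/(4\pi\Lambda_U^2)$ per flavor. We read its limit at $d=1.9$ as three events in two flavors, with survival probability 0.9. This implies a luminosity moment $L_{3.6}\approx1.0\times10^{-6}$ for its setup, against $14.8\times10^{-6}$ here. The same moment controls diphoton production at $d=1.4$. Allowing for the effective exposures, 146 and 83 fb$^{-1}$, our signal rate is about eight times larger. This is only an estimate, since the angular cuts differ.

Earlier LHC diphoton studies of unparticles [24] rely on couplings to quarks or gluons. The strongest collider limits we know on the scalar photon coupling alone come from LEP single photon events [18]. Table III improves on them for $d\ge1.3$, by a factor of eight in $\Lambda_U$ at $d=1.9$. With elastic photons alone it does so for $d\ge1.4$.

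For $d\le1.2$ the LEP limits remain stronger, provided the hidden states are light and invisible. Under such assumptions, astrophysics [25] and LHC missing energy searches can also be more restrictive than our result. Equation (22) needs neither assumption. It holds for any mass gap below 2.4 TeV and any decay mode of the hidden states, and it includes the conformal tensors that Ref. [1] left aside.

The main approximations in our analysis are the constant efficiency and the leading logarithmic inelastic flux. Both were chosen on the low side. A detector level analysis with a modern photon distribution would test these choices and could add the CMS data.

## References

[1] İ. Şahin and S. C. İnan, JHEP **09** (2009) 069, arXiv:0907.3290.

[2] CMS and TOTEM Collaborations, Phys. Rev. D **110**, 012010 (2024), arXiv:2311.02725.

[3] S. Fichet *et al.*, arXiv:1312.5153.

[4] M. Tekin, A. Senol, H. Denizli, M. Köksal and D. d'Enterria, arXiv:2612.09099.

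[5] ATLAS Collaboration, Phys. Lett. B **822**, 136651 (2021), arXiv:2102.13405.

[6] J. Jaeckel, M. Jankowiak and M. Spannowsky, arXiv:1212.3620; L. A. Harland-Lang, V. A. Khoze and M. G. Ryskin, arXiv:1601.07187.

[7] J. Ellis and S.-F. Ge, Phys. Rev. Lett. **121**, 041801 (2018).

[8] S. Knapen, arXiv:2607.12004.

[9] H. Georgi, Phys. Rev. Lett. **98**, 221601 (2007); Phys. Lett. B **650**, 275 (2007).

[10] K. Cheung, W.-Y. Keung and T.-C. Yuan, Phys. Rev. D **76**, 055003 (2007).

[11] B. Grinstein, K. Intriligator and I. Z. Rothstein, Phys. Lett. B **662**, 367 (2008).

[12] P. J. Fox, A. Rajaraman and Y. Shirman, Phys. Rev. D **76**, 075004 (2007).

[13] V. M. Budnev, I. F. Ginzburg, G. V. Meledin and V. G. Serbo, Phys. Rep. **15**, 181 (1975).

[14] A. Manohar, P. Nason, G. P. Salam and G. Zanderighi, arXiv:1607.04266.

[15] H1 and ZEUS Collaborations, arXiv:1506.06042; H1 Collaboration, arXiv:1206.7007.

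[16] S. Yellin, Phys. Rev. D **66**, 032005 (2002).

[17] C.-F. Chang, K. Cheung and T.-C. Yuan, arXiv:0801.2843; O. Çakır and K. O. Ozansoy, arXiv:0712.3814.

[18] S. Kathrein, S. Knapen and M. J. Strassler, arXiv:1012.3737.

[19] G. J. Gounaris, P. I. Porfyriadis and F. M. Renard, Eur. Phys. J. C **9**, 673 (1999).

[20] M. Bander, J. L. Feng, A. Rajaraman and Y. Shirman, Phys. Rev. D **76**, 115002 (2007).

[21] ALEPH, DELPHI, L3 and OPAL Collaborations and the LEP Electroweak Working Group, Phys. Rep. **532**, 119 (2013).

[22] ATLAS Collaboration, arXiv:2208.12741.

[23] ATLAS Collaboration, arXiv:2607.25869.

[24] M. C. Kumar, P. Mathews, V. Ravindran and A. Tripathi, arXiv:0709.2478; T. M. Aliev *et al.*, arXiv:1701.00498.

[25] H. Davoudiasl, Phys. Rev. Lett. **99**, 141301 (2007).
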